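# Exact inversion of thermal modulation spectra: transport and pairing functions from reflectivity ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the inverse problem of thermal modulation reflectometry in Migdal–Eliashberg theory, with all ladder vertex corrections and for arbitrary coupling and impurity scattering. The area under the modulation spectrum obeys an exact sum rule for any Fermi surface, in the normal state and in singlet superconducting states of any orbital symmetry. As a consequence, the spectra in any temperature interval determine $\alpha_{tr}^2F$ up to a constant factor, which normal-state spectra also fix. For an isotropic Fermi surface, the normal-state spectra further determine the pairing function $\alpha^2F$ itself, the impurity rate, the plasma frequency, the interband background and the absolute reflectivity. We give closed formulas for both coupling functions on the imaginary axis. We also recalculate the Holstein-shifted line for BCS quasiparticles and find an activated amplitude in place of one linear in temperature.

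## 1. Introduction

A conduction electron can absorb an infrared photon if it emits or absorbs a boson at the same time [1,2]. Infrared spectra therefore carry information on the bosons that may cause pairing. Two obstacles stand in the way. The reflectivity $R$ is close to unity, so calibration errors compete with the signal. Moreover, optics is usually taken to measure only the transport function $\alpha_{tr}^2F$, whereas $T_c$ is governed by $\alpha^2F$.

Dolgov, Karakozov, Mikhailovsky, Feenstra and van der Marel [3] addressed the first obstacle by analysing

$$r(\omega,T)=-\partial\ln R(\omega,T)/\partial T,$$

from which the calibration drops out (see also [4]). They obtained $r\propto (T/\omega)\,\alpha_{tr}^2F(\omega)$ in the normal state and $r\propto T\alpha_{tr}^2F(\omega-2\Delta)$ in the superconducting state. Both relations assume the clean limit, low temperature, and a scattering rate linear in the coupling [2,5].

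Later inversions have mostly used absolute spectra. They rely on a second derivative [6], on regularized deconvolution of approximate kernels [7,8], or on fits without vertex corrections [9].

The closest earlier work is that of Shulga [10]. He noticed that the normal-state conductivity at Matsubara frequencies is a finite sum that can be inverted recursively. He also transformed the reflectivity to the imaginary axis. We use both ideas. His exact solution is restricted to an isotropic band without vertex corrections, so it does not distinguish $\alpha^2F$ from $\alpha_{tr}^2F$. It also takes as input the absolute reflectivity, the plasma frequency, the impurity rate and the dielectric background.

Here we show that the temperature dependence makes all of this input unnecessary. It also separates the two coupling functions once vertex corrections are kept. For $\alpha_{tr}^2F$ we remove the restrictions to isotropy and to the normal state as well.

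## 2. Thermal Modulation Reflectometry

We put $\hbar=k_B=1$ and write $\langle\dots\rangle$ for the normalized average over all sheets of the Fermi surface. The velocity component along the field is $v_k$, scaled so that $\langle v^2\rangle=1$. Electrons are scattered by impurities at a rate $\gamma_{kk'}$, and by bosons with

$$\lambda_{kk'}(\nu)=\int_0^{\Omega_{\max}}\frac{2\Omega\,\alpha^2F_{kk'}(\Omega)}{\Omega^2+\nu^2}\,d\Omega .\tag{1}$$

Both $\gamma_{kk'}$ and $\alpha^2F_{kk'}$ are non-negative and symmetric. Their averages over $k'$ are marked by a single index, and $\gamma_k$ and $\lambda_k(0)$ are bounded. The two spectral functions are

$$\alpha^2F=\langle\langle\alpha^2F_{kk'}\rangle\rangle,\qquad \alpha^2_{tr}F=\tfrac12\langle\langle(v_k-v_{k'})^2\alpha^2F_{kk'}\rangle\rangle .\tag{2}$$

The same averages define $\lambda(\nu)$, $\lambda_{tr}(\nu)$ and $\gamma_{tr}$. We write $\lambda_{tr}=\lambda_{tr}(0)$ and assume $\lambda_{tr}>0$.

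At the imaginary frequency $\omega=i\nu$ the dielectric function is

$$\epsilon(i\nu,T)=\epsilon_b(i\nu)+\frac{\omega_p^2}{\nu W(\nu,T)} .\tag{3}$$

The background $\epsilon_b$ has a finite static value and a finite oscillator strength $\omega_b^2=\lim_{\nu\to\infty}\nu^2(\epsilon_b-1)$. We put $\kappa=\omega_p^2/(\omega_p^2+\omega_b^2)$.

Throughout, "exact" means exact under the following assumptions.

- At $\nu_n=2\pi nT$, $W$ is given by the Migdal–Eliashberg self-energy and the full ladder of vertex corrections [1,11]. The density of states is constant and the bosons are in equilibrium.
- The response is local, and the light is normally incident on a half-space. The carrier and background contributions are each causal and passive.
- The quantities $\alpha^2F_{kk'}$, $\gamma_{kk'}$, $\omega_p$ and $\epsilon_b$ do not depend on temperature.

The data are $r(\omega,T)$ for all $\omega$ and for $T$ in some interval. Equivalently, they are the ratios $R(\omega,T')/R(\omega,T)$. Define $u(\nu,T)>0$ by $\epsilon(i\nu,T)=\coth^2(u/2)$. The Kramers–Kronig relation for the reflection amplitude then reads

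$$u(\nu,T)-u(\nu,T')=\frac{\nu}{\pi}\int_0^\infty\frac{d\omega}{\omega^2+\nu^2}\,\ln\frac{R(\omega,T')}{R(\omega,T)} .\tag{4}$$

The three results below are derived in the Appendix.

**(I) Any Fermi surface, normal or superconducting.** Let the metal be, at each of the temperatures $T$ and $T'$, either normal or in an even-frequency singlet state of any orbital symmetry. Then

$$\lim_{\nu\to\infty}\frac1\pi\int_0^\infty\frac{\nu^2\,d\omega}{\omega^2+\nu^2}\,\ln\frac{R(\omega,T')}{R(\omega,T)}=\kappa\,[\Gamma(T)-\Gamma(T')],\tag{5}$$

$$\Gamma(T)=\gamma_{tr}+2\pi\int_0^\infty\alpha_{tr}^2F(\Omega)\coth\frac{\Omega}{2T}\,d\Omega .\tag{6}$$

*The modulation spectra in any temperature interval determine $\kappa\,\alpha_{tr}^2F$ uniquely. If part of the interval lies in the normal state, and boson scattering connects all parts of the Fermi surface, they determine $\kappa$ too.*

The left side of (5) is $1/\pi$ times the area under the logarithmic ratio. The factor $\nu^2/(\omega^2+\nu^2)$ can be dropped whenever that area converges absolutely. Superconductivity thus redistributes the modulation signal without changing its area.

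**(II) Isotropic Fermi surface.** Let the Fermi surface be a sphere, or a circular cylinder with the field in its plane. Let the couplings depend only on the scattering angle.

*The normal-state modulation spectra in any temperature interval uniquely determine $\alpha^2F$, $\alpha_{tr}^2F$, $\gamma_{tr}$, $\omega_p$, $\epsilon_b$, and hence $R(\omega,T)$. None of these need be known beforehand.*

The mechanism is visible in the first three Matsubara frequencies. With $t_j=\lambda_{tr}(2\pi jT)$ and $a=\gamma_{tr}/2\pi T$,

$$\frac{W(\nu_1,T)}{2\pi T}=1+a+t_0,\tag{7}$$

$$\frac{W(\nu_2,T)}{2\pi T}=2+a+t_0+t_1,\tag{8}$$

$$\frac{W(\nu_3,T)}{2\pi T}=3+a+t_0+\frac{4t_1+2t_2}{3}-\eta,\qquad 
\eta=\frac{2(t_1-t_2)^2}{3\,[\,9+3a+3t_0-4t_1+t_2+9\lambda(2\pi T)\,]} .\tag{9}$$

Equations (7) and (8) are Shulga's [10] with $\lambda$ replaced by $\lambda_{tr}$. Equation (7) is also a form of the first-Matsubara-frequency rule [12]. The third frequency is the first at which vertex corrections do more than this replacement, and the pairing function appears there.

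According to (7), at frequency $\nu$ a sample held at temperature $\nu/2\pi$ is exactly a Drude metal. It can therefore serve as its own reference mirror. Put $\nu=2\pi nT$ and

$$\coth^2\frac{u_1}{2}=\epsilon_b(i\nu)+\frac{\omega_p^2}{\nu[\gamma_{tr}+\nu(1+\lambda_{tr})]},\qquad 
J_n=\frac\nu\pi\int_0^\infty\frac{d\omega}{\omega^2+\nu^2}\ln\frac{R(\omega,nT)}{R(\omega,T)} .$$

Once the reference parameters $\gamma_{tr}$, $\lambda_{tr}$, $\omega_p$ and $\epsilon_b$ are fixed, Eqs. (3) and (4) give

$$W(\nu_n,T)=\frac{\omega_p^2/\nu}{\coth^2[(u_1+J_n)/2]-\epsilon_b(i\nu)} .\tag{10}$$

The two coupling functions then follow without iteration:

$$\lambda_{tr}(2\pi T)=\frac{W(\nu_2,T)}{2\pi T}-2-a-t_0,\tag{11}$$

$$\lambda(2\pi T)=\frac{2(t_1-t_2)^2}{27\,\eta}-\frac{9+3a+3t_0-4t_1+t_2}{9}.\tag{12}$$

Here $t_2$ is (11) evaluated at $2T$, and $\eta$ is read from the first relation in (9). The inversion never degenerates, because $t_1>t_2$.

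**(III) The Holstein line.** This result is of first order in the coupling, like the corresponding formula of Ref. [3]. Consider a clean isotropic BCS superconductor at $0<T<T_c$, with $\omega\ll\omega_p/\sqrt{|\epsilon_b|}$. Let $A$ be the odd extension of $\alpha_{tr}^2F$, and $n_B$ the Bose function. Then

$$\begin{aligned}r=r_c+\frac{4\pi^2}{\omega_p\omega}\left|\frac{d\Delta^2}{dT}\right|\tanh\frac{\Delta}{2T}\,\Big\{&[1+n_B(\omega-2\Delta)+n_B(2\Delta)]\,A(\omega-2\Delta)\\&+[n_B(2\Delta)-n_B(\omega+2\Delta)]\,A(\omega+2\Delta)\Big\}.\end{aligned}\tag{13}$$

The remainder $r_c$ is an integral of $A$ against a locally bounded kernel, and it stays finite even for an Einstein spectrum.

The shifted image of Ref. [3] is present, but it is produced by the thermal motion of the gap edge. At low temperature its amplitude varies as $(\Delta/T)^{3/2}e^{-\Delta/T}$. We find no shifted term linear in $T$.

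## 3. Comparison of the exact formulas with earlier calculations

The approximation of Refs. [2,5] becomes, on the imaginary axis [10],

$$W^{A}(\nu_n,T)=\nu_n+\gamma_{tr}+2\pi T\sum_{|j|<n}\Big(1-\frac{|j|}{n}\Big)\lambda_{tr}(\nu_j).\tag{14}$$

For an isotropic metal it is exact at $n=1,2$, and at $n=3$ its error is $2\pi T\eta$. For any Fermi surface in the normal state $W\le W^A$, as shown in the Appendix. Given the true $W$ and $\gamma_{tr}$, Eq. (11) therefore still yields a lower bound on $t_0+t_1$ in an anisotropic metal.

The expression (6) is the familiar high-frequency limit of the approximate scattering rate [2,5]. Equation (5) adds that it fixes a measurable area exactly, with vertex corrections and below $T_c$. This rule belongs to the family of superconvergence relations [13]. Recovering a spectrum from a thermal average parallels the inversion of the lattice specific heat [14].

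To gauge the size of the effects, we insert parameters like those of Ref. [3] in the closed formulas. We take $\lambda_{tr}=1.5$, a single mode at $350\ \mathrm{cm}^{-1}$, $\omega_p=3$ eV, $\gamma_{tr}=0$ and $T=100$ K, and neglect the background. Then $t_1=0.59$, $t_2=0.21$ and $|J_2|\approx0.011$, which corresponds to a mean reflectivity change of 2%.

An error of at most $\delta$ in the logarithmic ratio changes $J_n$ by at most $\delta/2$. Since $\delta W\approx\omega_p(W/\nu)^{1/2}\delta J_n$, the resulting error in (11) is about $40\,\delta$ at fixed reference parameters. This step is well conditioned.

The pairing function is much harder to measure. Raising $\lambda(\nu)$ from $\lambda_{tr}(\nu)$ to $2\lambda_{tr}(\nu)$ lowers $\eta$ from $0.0058$ to $0.0044$. The mean logarithmic ratio changes by only $4\times10^{-5}$.

The uniqueness statements concern noise-free data, and their proofs use analytic continuation and limiting frequencies. They do not remove the poor conditioning of the final step from $\lambda(\nu)$ to the real axis [8,10]. We have analysed no experimental spectra.

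Some restriction on the Fermi surface is necessary in (II). Take a metal with inversion symmetry. Add a sheet on which $v_k=0$, and couple it to the other states by momentum-independent scattering. The solution of Eq. (A1) below is odd in $k$ on the original sheets and vanishes on the new one. Scattering within the new sheet then changes $\alpha^2F$ without affecting the normal-state conductivity.

## 4. Conclusions

Within Migdal–Eliashberg theory with temperature-independent couplings, thermal modulation spectra determine the shape of $\alpha_{tr}^2F$ for any Fermi surface, above or below $T_c$. For an isotropic metal, the normal-state spectra also determine the pairing function and every other parameter of the normal-state optical response. For an isotropic $s$-wave state the Coulomb pseudopotential is then the only remaining input to the Eliashberg equations. The superconducting reflectivity, including the Holstein shift, becomes a prediction to be tested.

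## 5. Appendix

### A. Normal state

**Reflectivity on the imaginary axis.** This paragraph applies to both states. Passivity means

$$\epsilon(z)-1=\int\frac{d\mu(\omega')}{\omega'^2-z^2},\qquad \mu\ge0 .$$

For $\operatorname{Im}z>0$ this never lies in $(-\infty,0]$. Hence $\rho=(\sqrt\epsilon-1)/(\sqrt\epsilon+1)$ lies in the unit disc with $(-1,0]$ removed. So $\ln\rho$ is analytic with bounded imaginary part, and it equals the Poisson integral of its boundary values. Since $\rho(i\nu)=e^{-u}$ and $|\rho(\omega)|^2=R$, Eq. (4) follows. We also note that

$$du/d\epsilon=-1/[\sqrt\epsilon\,(\epsilon-1)].$$

**The ladder equation.** Let $\omega_m=\pi T(2m+1)$. The Green function is $G=(i\tilde\omega-\xi)^{-1}$, where

$$|\tilde\omega_k(\omega_m)|=|\omega_m|+\tfrac12\gamma_k+\pi T\sum_{|\nu_j|<|\omega_m|}\lambda_k(\nu_j).$$

The $\xi$ integral of $G(\omega_m)G(\omega_m-\nu_n)$ vanishes unless $0\le m\le n-1$. In that window it equals $2\pi/D_k(m)$, with

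$$D_k(m)=|\tilde\omega_k(\omega_m)|+|\tilde\omega_k(\omega_{m-n})|=\nu_n+\gamma_k+2\pi T\sum_{m'=0}^{n-1}\lambda_k(\nu_{m-m'}).$$

Write the current vertex as $Dx$. The ladder equation and the Kubo formula become the finite-window system (compare [15])

$$\nu_nx_k(m)+\big\langle\gamma_{kk'}[x_k(m)-x_{k'}(m)]\big\rangle_{k'}+2\pi T\sum_{m'=0}^{n-1}\big\langle\lambda_{kk'}(\nu_{m-m'})[x_k(m)-x_{k'}(m')]\big\rangle_{k'}=v_k,\tag{A1}$$

$$\frac1W=\frac1n\sum_{m=0}^{n-1}\langle v_kx_k(m)\rangle .$$

As usual, the diamagnetic term is cancelled by performing the $\xi$ integral first.

The operator in (A1) is $\nu_n+C$, with $C$ bounded and symmetric. Moreover $C\ge0$, because its quadratic form is a sum of squared differences with non-negative weights. With the scalar product $n^{-1}\sum_m\langle\dots\rangle$ we have $1/W=(v,(\nu_n+C)^{-1}v)$ and $W^A=(v,(\nu_n+C)v)$. The Cauchy–Schwarz inequality gives $W\le W^A$.

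**The first three frequencies.** For an isotropic metal $\langle\lambda_{kk'}v_{k'}\rangle_{k'}=(\lambda-\lambda_{tr})v_k$, and likewise for $\gamma$. Putting $x_k(m)=v_ky_m/2\pi T$ gives

$$d_my_m+\sum_{m'}w_{|m-m'|}(y_m-y_{m'})=1,$$

$$d_m=n+a+\sum_{m'}t_{|m-m'|},\qquad w_j=\lambda(\nu_j)-t_j .$$

The solution is unique and hence symmetric under $m\to n-1-m$. For $n=1,2$ the difference terms vanish, which proves (7) and (8).

For $n=3$ we have $y_2=y_0$, $d_0=3+a+t_0+t_1+t_2$ and $d_1=3+a+t_0+2t_1$. The equations are

$$(d_0+w_1)y_0-w_1y_1=1,\qquad (d_1+2w_1)y_1-2w_1y_0=1 .$$

Therefore

$$\frac{W}{2\pi T}=\frac{3}{2y_0+y_1}=\frac{3[d_0d_1+w_1(2d_0+d_1)]}{d_0+2d_1+9w_1}=\frac{2d_0+d_1}{3}-\frac{2(d_1-d_0)^2}{3(d_0+2d_1+9w_1)} .$$

This is (9). Its denominator is positive, since $t_1\le t_0$ and $t_1\le2\lambda(2\pi T)$.

**Uniqueness.** Part B shows independently that the data determine $\kappa\,\alpha_{tr}^2F$. The remaining quantities are obtained in five steps. The first two hold for any Fermi surface.

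*Step 1: extension to all frequencies.* For each $n$, use (A1) with $T=\nu/2\pi n$ to define $W_n(\nu)$ for all $\nu>0$. Let $\epsilon_n$, $u_n$ and $\rho_n$ be the corresponding functions. They are real analytic, because $\nu+C$ is analytic in $\nu$ and invertible.

Fix $T_0$ in the measured normal-state interval $I$. Equation (4) gives $u_n(\nu)-u(\nu,T_0)$ for $\nu\in2\pi nI$. Analyticity fixes this difference for all $\nu>0$. Hence all the ratios $q_n(\nu)=\rho_n/\rho_1$ are determined.

*Step 2: the factor $\kappa$.* Define $(Lx)_k=\langle\lambda_{kk'}(0)(x_k-x_{k'})\rangle_{k'}$. As $\nu\to\infty$ at fixed $n$, $C/\nu\to L/n$ in norm, and $\rho_n\sim(\epsilon_n-1)/4$. Thus

$$q_n(\infty)=\frac{H(1/n)}{H(1)},\qquad H(s)=1-\kappa+\kappa\,\langle v\,(1+sL)^{-1}v\rangle .$$

Since $H(0)=1$, the limit $n\to\infty$ gives $H(1)$, and so every $H(1/n)$. The function $H$ is analytic near $s=0$ and along $s>0$, so these values determine it.

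If boson scattering connects the Fermi surface, the only zero modes of $L$ are constants. They are orthogonal to $v$, because $\langle v\rangle=0$. Hence $H(\infty)=1-\kappa$. For an isotropic metal the same follows from $Lv=\lambda_{tr}v$. Now $\alpha_{tr}^2F$ is known, including its normalization.

*Step 3: the impurity rate.* From here on the metal is isotropic. At large $\nu$, Eqs. (7)–(9) give $W_n=\gamma_{tr}+\nu(1+t_0/n)+O(1/\nu)$ for $n\le3$. Also $d\rho/d\epsilon=\frac14+O(\nu^{-2})$. Consequently

$$\frac{q_2-1}{q_3-1}=\frac{\epsilon_2-\epsilon_1}{\epsilon_3-\epsilon_1}\,[1+O(\nu^{-2})]=\frac34\,\frac{\gamma_{tr}+\nu(1+t_0/3)}{\gamma_{tr}+\nu(1+t_0/2)}+O(\nu^{-2}).$$

Because $t_0>0$, the $1/\nu$ term fixes $\gamma_{tr}$. The functions $W_1$ and $W_2$ are now known, and $W_1>W_2$.

*Step 4: the plasma frequency and background.* We have

$$\ln q_2=\int_{\epsilon_1}^{\epsilon_1+b}\frac{d\epsilon}{\sqrt\epsilon\,(\epsilon-1)},\qquad b=\frac{\omega_p^2}{\nu}\Big(\frac1{W_2}-\frac1{W_1}\Big)>0 .\tag{A2}$$

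As $\nu\to0$, $W_1/W_2\to1$ and $\epsilon_1\sim\omega_p^2/\nu W_1\to\infty$. Therefore

$$\omega_p=\lim_{\nu\to0}\frac{(W_1-W_2)\sqrt{\nu/W_1}}{\ln q_2}.$$

This fixes $b$ at every $\nu$. The integral in (A2) is strictly decreasing in $\epsilon_1$, so it fixes $\epsilon_1$ and hence $\epsilon_b(i\nu)$.

*Step 5: the pairing function.* Now $u_1$ is known absolutely. So are $u_3=u_1-\ln q_3$ and $W_3$. Equation (12) gives $\lambda(\nu)$ for all $\nu>0$, and Stieltjes inversion of (1) gives $\alpha^2F$. Finally $u(\nu,T_0)$ is known from Step 1, which fixes $\epsilon$ and $R$ at $T_0$, and through the measured ratios $R$ on all of $I$. This proves (II).

### B. Superconducting state

The derivation of (I) below includes the normal state as a special case.

**The ladder equation.** Write the inverse Nambu Green function as $(iE\hat g-\xi)\tau_3$, where

$$\hat g=g\tau_3+f_1\tau_1+f_2\tau_2,\qquad \hat g^2=1,\qquad E>0 .$$

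Put $f=f_1+if_2$. The function $g$ is odd in frequency. The Eliashberg equations are $E\hat g=\omega_m\tau_3+\frac12K\hat g$, with

$$(KX)_k(m)=\Big\langle\gamma_{kk'}X_{k'}(m)+2\pi T\sum_{m'=-\infty}^{\infty}\lambda_{kk'}(\nu_{m-m'})X_{k'}(m')\Big\rangle_{k'} .$$

A Coulomb pseudopotential with finite cutoff changes only the action of $K$ on the $\tau_1,\tau_2$ components. The same is true of coupling to spin instead of charge. We use nothing about that action except its boundedness.

Label the frequencies $\omega_m$ and $\omega_{m-n}$ by $+$ and $-$, and write $\nu=\nu_n$. Resolving $\hat g_\pm$ into eigenprojectors gives, for any matrix $h$,

$$\int\frac{d\xi}{2\pi}(iE_+\hat g_+-\xi)^{-1}h\,(iE_-\hat g_--\xi)^{-1}=\frac{Ph}{D},$$

$$Ph=\tfrac12(h-\hat g_+h\hat g_-),\qquad D=E_++E_- .$$

Here $P$ is an orthogonal projector for the scalar product $(X,Y)=\sum_m\langle\frac12\operatorname{tr}X^\dagger Y\rangle$. The bare current vertex is $v\tau_3$ in this representation. The ladder equation is $DX=P(v\tau_3+KX)$, so

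$$\frac nW=\big(S,(D-PKP)^{-1}S\big),\qquad S=Pv\tau_3 .\tag{B1}$$

For $f=0$ this reduces to (A1).

**The high-frequency limit.** Fix $T$, and let $c$ denote constants independent of $k$, $m$ and $n$. From (1), $\lambda_k(\nu_j)\le c/(1+j^2)$. The row sums of $K$,

$$\Gamma_k=\gamma_k+2\pi T\sum_j\lambda_k(\nu_j),$$

are therefore bounded, and $\|K\|\le c$. Put $\delta_m=g-\operatorname{sgn}\omega_m$. Since $|g|,|f|\le1$, the Eliashberg equations give

$$\big|E-|\omega_m|\big|\le c,\qquad |f|\le\frac{c}{1+|m|},\qquad|\delta_m|\le\frac{c}{1+m^2}.\tag{B2}$$

Inserting these bounds once more shows that $E-|\omega_m|\to\Gamma_k/2$ as $|m|\to\infty$, uniformly in $k$.

Let $\theta_m$ be the indicator of the window $0\le m<n$, and put $S^0=\theta_mv\tau_3$. We have $\frac12\operatorname{tr}S^\dagger S=v^2p_m$, where $p_m=\frac12(1-g_+g_-+\operatorname{Re}f_+f_-^*)$. Thus

$$2(p_m-\theta_m)=-\delta_+\operatorname{sgn}\omega_--\delta_-\operatorname{sgn}\omega_+-\delta_+\delta_-+\operatorname{Re}f_+f_-^* .$$

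Because $\delta$ is odd, $\sum_m\delta_m=0$, and the first two terms each sum to $O(1/n)$. By (B2), the last two sum to $O(\ln n/n)$. Hence

$$\sum_m(p_m-\theta_m)=O\Big(\frac{\ln n}{n}\Big),\qquad |p_m-\theta_m|\le\frac{c}{1+m^2}+\frac{c}{1+(m-n)^2}.\tag{B3}$$

In particular $\|S-S^0\|^2=\sum_m\langle v^2|p_m-\theta_m|\rangle\le c$, while $\|S^0\|^2=n$.

Since $D\ge\nu-c$, for large $n$ we may expand (B1):

$$\frac nW=(S,D^{-1}S)+(D^{-1}S,KD^{-1}S)+O(n/\nu^3).\tag{B4}$$

Inside the window $D-\nu$ is bounded, and it tends to $\Gamma_k$ far from both ends. Thus

$$\sum_m\frac{\theta_m}{D}=\frac n\nu-\frac{n\Gamma_k}{\nu^2}+o(1/\nu).$$

For all $m$, (B2) gives

$$|\nu/D-1|\le c\min\big\{1,\ (1+|m|)/n,\ (1+|m-n|)/n\big\}.$$

Together with (B3), this yields $\sum_m(p_m-\theta_m)/D=O(\ln n/n^2)$. The first term of (B4) is therefore $n/\nu-n\langle v^2\Gamma_k\rangle/\nu^2+o(1/\nu)$.

The same estimates show that $\nu D^{-1}S-S^0$ has bounded norm. The second term of (B4) is thus $\nu^{-2}[(S^0,KS^0)+O(\sqrt n)]$. Furthermore,

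$$\frac{(S^0,KS^0)}{n}\to\Big\langle\Big\langle v_kv_{k'}\Big[\gamma_{kk'}+2\pi T\sum_j\lambda_{kk'}(\nu_j)\Big]\Big\rangle\Big\rangle .$$

The two terms combine into the transport average (2). Using $T\sum_j2\Omega/(\Omega^2+\nu_j^2)=\coth(\Omega/2T)$, we obtain

$$\frac{\nu}{W}=1-\frac{\Gamma(T)}{\nu}+o(1/\nu).\tag{B5}$$

By passivity $\nu/W$ is monotonic in $\nu$. Since $\nu_{n+1}/\nu_n\to1$, Eq. (B5) also holds between the Matsubara frequencies.

**The area rule and its inversion.** From (3) and (B5),

$$\epsilon(i\nu,T)-\epsilon(i\nu,T')=-\frac{\omega_p^2}{\nu^3}\,[\Gamma(T)-\Gamma(T')+o(1)].$$

At large $\nu$, $du/d\epsilon\sim-\nu^2/(\omega_p^2+\omega_b^2)$. Substitution in (4) proves (5).

The data therefore give $\kappa\Gamma(T)$ on an interval, up to an additive constant. The function (6) is analytic for all $T>0$, regardless of any phase transition, so it is fixed everywhere up to that constant. For $2\pi T>\Omega_{\max}$,

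$$\Gamma(T)=\gamma_{tr}+4\pi\sum_{j\ge0}\frac{B_{2j}}{(2j)!}\,T^{1-2j}\int\alpha_{tr}^2F(\Omega)\,\Omega^{2j-1}d\Omega .$$

No Bernoulli number $B_{2j}$ vanishes, and the series contains only odd powers of $T$. Hence all moments in $\Omega^2$ of the finite measure $\kappa\,\alpha_{tr}^2F\,d\Omega/\Omega$ are determined. Its support is compact, so by the Weierstrass theorem the measure is determined. With Step 2 of Part A, this proves (I).

**The Holstein line.** To first order in the coupling, $r=(2/\omega_p)\,\partial_T\tau^{-1}$ in the frequency range of (III). The photon energy is shared between a boson $\Omega$ and an electronic excitation $x=\omega-\Omega$. Absorption minus stimulated emission gives the factor

$$[1+n_B(\Omega)][1+n_B(x)]-n_B(\Omega)n_B(x)=1+n_B(\Omega)+n_B(x).$$

The golden rule then reads

$$\frac\omega\tau=2\pi\int_{-\infty}^\infty d\Omega\,A(\Omega)\,[1+n_B(\Omega)+n_B(x)]\,\chi(x).\tag{B6}$$

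The BCS excitation spectrum $\chi$ is odd. For $x>0$ it equals $\chi_s+\Theta(x-2\Delta)\chi_p$, where $\Theta$ is the step function and, with $n_F$ the Fermi function,

$$\chi_s=2\int_\Delta^\infty dy\,\frac{[n_F(y)-n_F(y+x)]\,[y(y+x)-\Delta^2]}{\sqrt{y^2-\Delta^2}\,\sqrt{(y+x)^2-\Delta^2}},$$

$$\chi_p=\int_\Delta^{x-\Delta}dy\,\frac{[1-n_F(y)-n_F(x-y)]\,[y(x-y)+\Delta^2]}{\sqrt{y^2-\Delta^2}\,\sqrt{(x-y)^2-\Delta^2}} .$$

At $\Delta=0$, Eq. (B6) is the formula of Ref. [5]. At $T=0$ it is Allen's [2].

Shifting $y$ by $\Delta$ shows that $\chi_s$ and its derivatives with respect to $T$ and $\Delta$ are locally bounded, and are $O(x)$ at small $x$. The substitution $y=\Delta+(x-2\Delta)\sin^2\varphi$ shows that $\chi_p$ is smooth up to the threshold, where it equals $\pi\Delta\tanh(\Delta/2T)$.

The only singular part of the total derivative $d\chi/dT$ therefore comes from the moving step:

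$$-2\pi\Delta\frac{d\Delta}{dT}\tanh\frac{\Delta}{2T}\,[\delta(x-2\Delta)-\delta(x+2\Delta)].$$

Inserting this in (B6) gives (13). The BCS law $\Delta(0)-\Delta(T)\simeq\sqrt{2\pi\Delta T}\,e^{-\Delta/T}$ gives the stated low-temperature amplitude.

It remains to check that no shifted term linear in $T$ emerges from $r_c$ as $T\to0$. In the normal state the linear term comes from $n_B(|x|)\,|\chi(x)|$ at $|x|\sim T$. In the superconductor this product, like the thermal change of $\chi$, is of order $e^{-\Delta/T}$ up to powers of $T$. The only non-activated contribution to $\omega/\tau$ is

$$2\pi\int_0^\infty A(\Omega)\,n_B(\Omega)\,[\chi(\omega-\Omega)+\chi(\omega+\Omega)]\,d\Omega .$$

It samples $A$ only at $\Omega\sim T$ and contains no image of the spectrum at $\omega-2\Delta$. This completes the derivation of (III).
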